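\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\mathop{\mathrm{div}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{From large deviations to the Wasserstein scheme:\\ a short static proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duong, Laschos and Renger proved that the large-deviation rate of independent diffusing particles over a short time step is equivalent, in the sense of Gamma-convergence, to the Jordan--Kinderlehrer--Otto functional. We give a short proof that uses no curves of measures. The lower bound follows from Plancherel's theorem and the maximum modulus principle. The recovery sequence is obtained by tilting the transition kernel on a bounded set and applying Fatou's lemma. The proof works in every dimension, uses no convexity of the potential, and only requires the initial measure to have finite second moment and finite free energy.
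\end{abstract}

\section{Introduction}
\label{sec:intro}

Jordan, Kinderlehrer and Otto \cite{JKO} showed that the Fokker--Planck equation
\begin{equation}\label{eq:FP}
  \frac{\partial\rho}{\partial t}=\Delta\rho+\div(\rho\nabla\Psi)
\end{equation}
can be solved by repeated minimisation. One step of length $\tau$ replaces $\rho_0$ by the minimiser of
\begin{equation}\label{eq:JKO}
  \rho\mapsto\Ff(\rho)+\frac1{2\tau}W_2^2(\rho_0,\rho),
  \qquad\text{where}\quad
  \Ff(\rho)=\int_{\RR^d}(\log\rho+\Psi)\,d\rho .
\end{equation}
Here $W_2$ is the Wasserstein distance on the set $\Ptwo(\RR^d)$ of probability measures with finite second moment, and the free energy $\Ff(\rho)$ is $+\infty$ if $\rho$ has no density.

Equation \eqref{eq:FP} also describes a cloud of $N$ independent diffusing particles as $N\to\infty$. If the cloud starts near $\rho_0$, the probability of finding it near $\rho$ at time $\tau$ is roughly $\exp(-NJ_\tau(\rho|\rho_0))$, with the rate functional \cite{Leo,PRV}
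\begin{equation}\label{eq:J}
  J_\tau(\rho|\rho_0)=\inf\big\{\Hh(\gamma|\rho_0\otimes p_\tau):\gamma\in\Pi(\rho_0,\rho)\big\}.
\end{equation}
In this formula $\Hh$ is the relative entropy, $p_\tau$ is the transition kernel of one particle, and $\Pi(\rho_0,\rho)$ is the set of couplings of $\rho_0$ and $\rho$. The following theorem says that for small $\tau$ the rate \eqref{eq:J} is, up to a constant, one half of \eqref{eq:JKO}.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $\Psi\in C^2(\RR^d)$, and suppose that
\begin{equation}\label{eq:ass}
  \Psi\quad\text{and}\quad\zeta:=|\nabla\Psi|^2-2\Delta\Psi\quad\text{are bounded from below.}
\end{equation}
Let $\rho_0\in\Ptwo(\RR^d)$ with $\Ff(\rho_0)<\infty$. Then
\begin{equation}\label{eq:main}
  K_\tau:=J_\tau(\,\cdot\,|\rho_0)-\frac{W_2^2(\rho_0,\,\cdot\,)}{4\tau}
  \ \xrightarrow[\tau\to0]{\Gamma}\ \frac12\Ff(\,\cdot\,)-\frac12\Ff(\rho_0)
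  \qquad\text{in }\Ptwo(\RR^d)
\end{equation}
for the Wasserstein topology. For the narrow topology on $\Ptwo(\RR^d)$, \eqref{eq:main} holds if and only if $\int e^{-\Psi}\,dx<\infty$.
\end{theorem}

This contains the main theorem of Duong, Laschos and Renger \cite[Th.~1.1]{DLR}. They take $d=1$ and assume in addition that $\rho_0$ is locally bounded away from zero, has finite Fisher information and integrates $|\nabla\Psi|^2$. Their potentials are of two types, and both satisfy \eqref{eq:ass}: in the subquadratic case $\Psi$ is bounded from below and $\Delta\Psi$ is bounded, while in the superquadratic case $\Psi$ and $\zeta$ are continuous and tend to $+\infty$. The narrow version is asserted in \cite{DLR} without the condition $\int e^{-\Psi}\,dx<\infty$, which is automatic in the superquadratic case. It is known that this condition cannot be omitted; see \cite[Sect.~4.2]{EMR}, which refers to an erratum to \cite{DLR}.

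The first result of the form \eqref{eq:main} is due to Adams, Dirr, Peletier and Zimmer \cite{ADPZ}, for $\Psi=0$ and nearly uniform densities on an interval. In \cite{PRV} potentials in $C_b^2$ were reduced to $\Psi=0$ by means of the transition kernel. The proof in \cite{DLR} instead rewrites $J_\tau$ as an infimum over curves of measures. That step needs the path-space large deviation principles of \cite{DG,FK}, a regularity theorem for curves of finite cost, and the chain rule in Wasserstein space. Erbar, Maas and Renger \cite{EMR} found a shorter recovery sequence, valid in all dimensions when $\rho_0$ has finite relative Fisher information. They smooth a geodesic with the Fokker--Planck semigroup and use displacement convexity, contractivity and the decay of the Fisher information. Their theorem covers all $\lambda$-convex $\Psi$, but it concerns the functional on curves, so the rewriting from \cite{DLR} is still needed to return to \eqref{eq:J}. Static arguments have been developed for the related problem in which both marginals are fixed \cite{Pal,CGN,NPPT}. These assume regularity and uniform ellipticity of the optimal transport potentials, which are not available here.

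We work directly with \eqref{eq:J} and use none of the results on curves. For the lower bound we start from an observation of \cite{ADPZ}: it suffices that a certain explicit measure has mass at most $1+o(1)$. Lemma~\ref{lem:L2} shows in a few lines that this mass never exceeds $1$, because for imaginary $\tau$ the relevant kernel is that of a unitary operator. For the recovery sequence we tilt the transition kernel by a pair of Kantorovich potentials and use Laplace's method, as in \cite{ADPZ,Pal}. The additional step is to truncate the potential first. The particles outside a bounded set can then be left to diffuse freely at no cost, and for the others Fatou's lemma takes the place of regularity theory.

Section~\ref{sec:prelim} states the textbook facts that we use, and Section~\ref{sec:particle} compares $p_\tau$ with the heat kernel. The two halves of Theorem~\ref{th:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:recovery}.

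\section{Preliminaries}
\label{sec:prelim}

The hypotheses of Theorem~\ref{th:main} are in force throughout. Adding a constant to $\Psi$ does not affect \eqref{eq:main}, so we assume that $\Psi\ge0$, and we fix $\kappa\ge0$ with $\zeta\ge-4\kappa$. Absolutely continuous measures are identified with their densities.

Let $\gamma$ be a probability density and let $\mu\ge0$ have integral at most $1$. Since $\log(\gamma/\mu)\ge1-\mu/\gamma$, the negative part of $\log(\gamma/\mu)$ is $\gamma$-integrable, and
\begin{equation}\label{eq:gibbs}
  \Hh(\gamma|\mu)=\int\log\frac\gamma\mu\,d\gamma\ge0 .
\end{equation}
If $\nu$ is the probability density proportional to $e^{-\Psi(x)-|x|}$, then $\Ff(\rho)=\Hh(\rho|\nu)-\int|x|\,d\rho+\text{const}$. Hence $\log\rho+\Psi$ has $\rho$-integrable negative part for every density $\rho\in\Ptwo(\RR^d)$. The same is true of $\log\rho$, so $\Ff(\rho)<\infty$ implies $\log\rho,\Psi\in L^1(\rho)$. As $\Hh(\cdot|\nu)$ is narrowly lower semicontinuous, the formula also shows that $\Ff$ is lower semicontinuous for $W_2$. If $\int e^{-\Psi}\,dx<\infty$, the term $|x|$ can be left out, and $\Ff$ is narrowly lower semicontinuous.

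For a proper lower semicontinuous convex function $\varphi:\RR^d\to(-\infty,\infty]$ with Legendre transform $\varphi^*$, put
\begin{align*}
  D_\varphi(x,y)&:=\varphi(x)+\varphi^*(y)-x\cdot y\ \ge0,\\
  c_\varphi(x,y)&:=|x-y|^2-2D_\varphi(x,y)=\big(|x|^2-2\varphi(x)\big)+\big(|y|^2-2\varphi^*(y)\big).
\end{align*}
Let $\rho\in\Ptwo(\RR^d)$, $\varphi\in L^1(\rho_0)$ and $\varphi^*\in L^1(\rho)$. Then $c_\varphi$ has the same integral against all couplings of $\rho_0$ and $\rho$. Since $c_\varphi\le|x-y|^2$, it follows that
\begin{equation}\label{eq:dual}
  \int c_\varphi\,d\gamma\le W_2^2(\rho_0,\rho)\qquad\text{for all }\gamma\in\Pi(\rho_0,\rho).
\end{equation}
We use three classical theorems.
\begin{enumerate}[(a)]
\item \emph{Kantorovich duality} \cite[Th.~1.3 and 2.9]{Vil}. For each $\rho\in\Ptwo(\RR^d)$ there is such a $\varphi$ that gives equality in \eqref{eq:dual}.
\item \emph{Alexandrov's theorem} \cite[Sect.~6.4]{EG}. A convex $\varphi:\RR^d\to\RR$ satisfies, for almost every $x$,
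\[
  \varphi(x+w)=\varphi(x)+\nabla\varphi(x)\cdot w+\tfrac12w\cdot\nabla^2\varphi(x)w+o(|w|^2)\qquad\text{as }w\to0.
\]
\item \emph{Brenier's map and McCann's Jacobian equation} \cite[Th.~2.12 and 4.8]{Vil}. For each density $\rho_1\in\Ptwo(\RR^d)$ there is a convex $u$ with $(\nabla u)_\sharp\rho_0=\rho_1$, and every such $u$ satisfies
\begin{equation}\label{eq:MA}
  \rho_0(x)=\rho_1(\nabla u(x))\det\nabla^2u(x)\qquad\text{for $\rho_0$-almost every }x.
\end{equation}
\end{enumerate}
If $\rho_1$ is supported in $\{|y|\le R\}$, we may take $u$ to be Lipschitz on all of $\RR^d$. Indeed, $x\mapsto\sup_{|y|\le R}\{x\cdot y-u^*(y)\}$ is $R$-Lipschitz, and has $\nabla u(x)$ as a subgradient wherever $|\nabla u(x)|\le R$.

Finally, we recall the upper Gamma-limit \cite[Ch.~1]{Bra},
\[
  \overline K(\rho):=\sup_{r>0}\,\limsup_{\tau\to0}\,\inf\{K_\tau(\sigma):W_2(\sigma,\rho)<r\}.
\]
It is lower semicontinuous for $W_2$, because an open ball contains a ball around each of its points. For $m\in\RR$, we have $\overline K(\rho)\le m$ if and only if $\limsup_{\tau\to0}K_\tau(\rho^\tau)\le m$ for some $\rho^\tau\to\rho$ in $W_2$. To find $\rho^\tau$, choose $\tau_j\downarrow0$ such that for each $\tau\le\tau_j$ some measure within distance $1/j$ of $\rho$ has $K_\tau\le m+1/j$, and use that measure when $\tau_{j+1}<\tau\le\tau_j$.

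\section{Particle system and transition kernel}
\label{sec:particle}

Each particle solves
\begin{equation}\label{eq:SDE}
  dX_t=-\nabla\Psi(X_t)\,dt+\sqrt2\,dW_t ,
\end{equation}
where $W$ is a standard Brownian motion. The fundamental solution $p_\tau(x,\cdot)$ of \eqref{eq:FP} is the law of $X_\tau$ given $X_0=x$. All we need to know about it is a classical consequence of Girsanov's theorem (see for example \cite[Ch.~2]{Roy}), whose proof we include.

\begin{lemma}\label{lem:kernel}
Let $k_0(x,y):=e^{(\Psi(x)-\Psi(y))/2}$. The kernel $p_\tau$ has a density
\begin{equation}\label{eq:kernel}
  p_\tau(x,y)=(4\pi\tau)^{-d/2}e^{-|x-y|^2/4\tau}\,k_\tau(x,y),
\end{equation}
where $0<k_\tau\le e^{\kappa\tau}k_0$, and $k_\tau\to k_0$ uniformly on bounded sets as $\tau\to0$. Moreover,
\begin{equation}\label{eq:moment}
  \int|x-y|^2\,d(\rho_0\otimes p_\tau)\to0\qquad\text{as }\tau\to0.
\end{equation}
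\end{lemma}

\begin{proof}
Let $B_t=x+\sqrt2\,W_t$. By It\^o's formula, the stochastic exponential of $-\frac1{\sqrt2}\int_0^t\nabla\Psi(B_s)\cdot dW_s$ equals
\[
  M_t=k_0(x,B_t)\exp\Big(-\frac14\int_0^t\zeta(B_s)\,ds\Big).
\]
This local martingale is bounded on $[0,\tau]$, so it is a martingale. By Girsanov's theorem, $B$ is a weak solution of \eqref{eq:SDE} on $[0,\tau]$ under the measure with density $M_\tau$. The solution is unique in law because $\nabla\Psi$ is locally Lipschitz. Conditioning on $B_\tau=y$ gives \eqref{eq:kernel} with
\[
  k_\tau(x,y)=k_0(x,y)\;\mathbb E\exp\Big(-\frac\tau4\int_0^1\zeta\big((1-s)x+sy+\sqrt{2\tau}\,\beta_s\big)\,ds\Big),
\]
where $\beta$ is a standard Brownian bridge. The exponential is at most $e^{\kappa\tau}$, and for each path $\beta$ it tends to $1$ uniformly for bounded $x,y$. Dominated convergence gives the claims on $k_\tau$. Finally, by Jensen's inequality,
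\[
  \frac1{8\tau}\int|x-y|^2p_\tau(x,y)\,dy
  \le\log\int e^{|x-y|^2/8\tau}p_\tau(x,y)\,dy
  \le\frac d2\log2+\kappa\tau+\frac12\Psi(x).
\]
Since $\Psi\in L^1(\rho_0)$, this proves \eqref{eq:moment}.
\end{proof}

Both halves of the proof use \eqref{eq:kernel} in the form
\begin{equation}\label{eq:tilt}
  e^{c_\varphi/4\tau}\,p_\tau=(4\pi\tau)^{-d/2}\,e^{-D_\varphi/2\tau}\,k_\tau .
\end{equation}

\section{Lower bound}
\label{sec:lower}

The lower bound comes from an inequality that holds for each fixed $\tau$.

\begin{theorem}[Lower bound]\label{th:lower}
For all $\tau>0$ and $\rho\in\Ptwo(\RR^d)$,
\begin{equation}\label{eq:lower}
  K_\tau(\rho)\ge\frac12\Ff(\rho)-\frac12\Ff(\rho_0)-\kappa\tau .
\end{equation}
Consequently $\liminf_{\tau\to0}K_\tau(\rho^\tau)\ge\frac12\Ff(\rho_1)-\frac12\Ff(\rho_0)$ whenever $\rho^\tau\to\rho_1$ in $W_2$. If $\int e^{-\Psi}\,dx<\infty$, narrow convergence in $\Ptwo(\RR^d)$ suffices.
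\end{theorem}

We need one lemma. It is a weighted $L^2$ estimate for the heat kernel of Davies--Gaffney type; compare the integral maximum principle in \cite{Gri}. The proof is a Phragm\'en--Lindel\"of argument in complex time, a technique used for heat kernels by Davies \cite{Dav} and by Coulhon and Sikora \cite{CS}.

\begin{lemma}\label{lem:L2}
Let $\varphi$ be proper, lower semicontinuous and convex. For all $t>0$ and all nonnegative $a,b\in L^2(\RR^d)$,
\[
  \Big(\frac t{2\pi}\Big)^{d/2}\iint a(x)\,b(y)\,e^{-tD_\varphi(x,y)}\,dx\,dy\le\|a\|_2\|b\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $a$ vanishes where $\varphi=\infty$ and that $b$ vanishes where $\varphi^*=\infty$; these sets are left out of the integrals. By monotone convergence we may also assume that $a,b\in L^1(\RR^d)$. Since $D_\varphi\ge0$, the function
\[
  G(z):=\Big(\frac z{2\pi}\Big)^{d/2}\iint a(x)e^{-z\varphi(x)}\;b(y)e^{-z\varphi^*(y)}\;e^{z\,x\cdot y}\,dx\,dy
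\]
is holomorphic for $\operatorname{Re}z>0$ and continuous for $\operatorname{Re}z\ge0$, and $|G(z)|\le|z|^{d/2}\|a\|_1\|b\|_1$.

Let $z=is$ with $s\ne0$ real. The factors $e^{-is\varphi}$ and $e^{-is\varphi^*}$ have modulus one, and by Plancherel's theorem $(|s|/2\pi)^{d/2}e^{is\,x\cdot y}$ is the kernel of a unitary operator on $L^2(\RR^d)$. Hence $|G|\le\|a\|_2\|b\|_2$ on the imaginary axis. For $\delta>0$, the function $G(z)(1+\delta z)^{-d}$ obeys the same bound there, and tends to zero at infinity in the half-plane. The maximum modulus principle gives $G(t)\le(1+\delta t)^d\|a\|_2\|b\|_2$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\gamma\in\Pi(\rho_0,\rho)$ satisfy $\Hh(\gamma|\rho_0\otimes p_\tau)<\infty$; if there is no such $\gamma$, then \eqref{eq:lower} is trivial. Both $\gamma$ and $\rho$ have densities. Choose $\varphi$ with equality in \eqref{eq:dual} and, following \cite{ADPZ}, set
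\[
  \mu(x,y):=(4\pi\tau)^{-d/2}\sqrt{\rho_0(x)\rho(y)}\;e^{-D_\varphi(x,y)/2\tau}.
\]
Lemma~\ref{lem:L2} with $t=1/(2\tau)$ shows that $\iint\mu\le1$. By \eqref{eq:tilt} and $k_\tau\le e^{\kappa\tau}k_0$ we have, $\gamma$-almost everywhere,
\[
  \log\frac{\gamma}{\rho_0\,p_\tau}\ge\log\frac\gamma\mu+\frac{c_\varphi}{4\tau}
  +\frac12(\log\rho+\Psi)(y)-\frac12(\log\rho_0+\Psi)(x)-\kappa\tau .
\]
Each term on the right has $\gamma$-integrable negative part, so we may integrate term by term. With \eqref{eq:gibbs} this gives
\[
  \Hh(\gamma|\rho_0\otimes p_\tau)\ge\frac{W_2^2(\rho_0,\rho)}{4\tau}+\frac12\Ff(\rho)-\frac12\Ff(\rho_0)-\kappa\tau ,
\]
which proves \eqref{eq:lower}. The other statements follow from the lower semicontinuity of $\Ff$.
\end{proof}

\section{Recovery sequence}
\label{sec:recovery}

We now prove the matching upper bound.

\begin{theorem}[Recovery sequence]\label{th:recovery}
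For every $\rho_1\in\Ptwo(\RR^d)$ there are $\rho^\tau\in\Ptwo(\RR^d)$ with $W_2(\rho^\tau,\rho_1)\to0$ and
\[
  \limsup_{\tau\to0}K_\tau(\rho^\tau)\le\frac12\Ff(\rho_1)-\frac12\Ff(\rho_0).
\]
\end{theorem}

We first treat transport maps that move only a bounded set.

\begin{lemma}\label{lem:local}
Let $h\ge0$ be continuous with compact support, and put $A:=\{h>0\}$ and $\varphi(x):=\frac12|x|^2+h(x)$. Suppose that $\varphi-\frac\eps2|x|^2$ is convex for some $\eps>0$. Then
\begin{equation}\label{eq:local}
  \overline K\big((\nabla\varphi)_\sharp\rho_0\big)\le\frac12\int_A\big(\Psi(\nabla\varphi)-\Psi-\log\det\nabla^2\varphi\big)\,d\rho_0 .
\end{equation}
\end{lemma}

\begin{proof}
We discard the null set of points $x$ where Alexandrov's expansion fails, and write $\bar x:=\nabla\varphi(x)$. Then $\bar x$ is bounded on $A$, and $\bar x=x$ outside $A$, where $h$ is minimal. From $\frac12|y|^2-\max h\le\varphi^*(y)\le\frac12|y|^2$ we see that $c_\varphi$ is bounded and that
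\begin{equation}\label{eq:sign}
  c_\varphi(x,y)\ge0\qquad\text{for }x\notin A .
\end{equation}

\emph{Step 1: the coupling.} Let $\eta:=\sqrt{2\tau}$ and define
\[
  \gamma_\tau(x,y):=\rho_0(x)\,p_\tau(x,y)\times
  \begin{cases}
    Z_\tau(x)^{-1}\,e^{c_\varphi(x,y)/4\tau}\,\mathbf 1_{\{|y-\bar x|^2\le\eta\}},&x\in A,\\
    1,&x\notin A,
  \end{cases}
\]
where $Z_\tau(x):=\int_{|y-\bar x|^2\le\eta}e^{c_\varphi(x,y)/4\tau}p_\tau(x,y)\,dy$. The first marginal of $\gamma_\tau$ is $\rho_0$; let $\rho^\tau$ be the second. By \eqref{eq:moment},
\[
  \int|y-\bar x|^2\,d\gamma_\tau\le\eta+\int|x-y|^2\,d(\rho_0\otimes p_\tau)\to0,
\]
so $\rho^\tau\in\Ptwo(\RR^d)$ and $\rho^\tau\to(\nabla\varphi)_\sharp\rho_0$ in $W_2$. By \eqref{eq:J}, \eqref{eq:dual} and \eqref{eq:sign},
\begin{equation}\label{eq:logZ}
  K_\tau(\rho^\tau)\le\Hh(\gamma_\tau|\rho_0\otimes p_\tau)-\frac1{4\tau}\int_{A\times\RR^d}c_\varphi\,d\gamma_\tau=-\int_A\log Z_\tau\,d\rho_0 .
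\end{equation}

\emph{Step 2: a lower bound on $Z_\tau$.} Let $x\in A$. By \eqref{eq:tilt} and the substitution $y=\bar x+\eta v$,
\begin{equation}\label{eq:Z}
  Z_\tau(x)=(2\pi)^{-d/2}\int_{|v|^2\le1/\eta}e^{-D_\varphi(x,\bar x+\eta v)/\eta^2}\,k_\tau(x,\bar x+\eta v)\,dv .
\end{equation}
Writing the variable in the definition of $\varphi^*$ as $x+\eta w$, we find
\[
  \frac{D_\varphi(x,\bar x+\eta v)}{\eta^2}=\sup_{w\in\RR^d}\{v\cdot w-Q_\eta(w)\},
  \qquad
  Q_\eta(w):=\frac{\varphi(x+\eta w)-\varphi(x)-\eta\,\bar x\cdot w}{\eta^2}\ge\frac\eps2|w|^2 .
\]
In particular the supremum is at most $|v|^2/2\eps$. Keeping only $|v|\le1$ in \eqref{eq:Z} and using Lemma~\ref{lem:kernel}, we obtain a positive lower bound on $Z_\tau(x)$ that is uniform in $x\in A$ and in small $\tau$.

The supremum can also be restricted to $|w|\le2|v|/\eps$, since the expression in braces vanishes at $w=0$ and is negative outside this ball. On the ball, $Q_\eta(w)\to\frac12w\cdot Hw$ uniformly, where $H:=\nabla^2\varphi(x)\ge\eps I$. So the supremum tends to $\frac12v\cdot H^{-1}v$, and Fatou's lemma in \eqref{eq:Z} yields
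\[
  \liminf_{\tau\to0}Z_\tau(x)\ge\frac{k_0(x,\bar x)}{(2\pi)^{d/2}}\int e^{-v\cdot H^{-1}v/2}\,dv
  =e^{(\Psi(x)-\Psi(\bar x))/2}\sqrt{\det\nabla^2\varphi(x)} .
\]
As $\log Z_\tau$ is uniformly bounded from below, Fatou's lemma also applies in \eqref{eq:logZ}, and gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:recovery}]
If $\Ff(\rho_1)=\infty$, take $\rho^\tau=\rho_1$. Otherwise we must show that
\begin{equation}\label{eq:goal}
  \overline K(\rho_1)\le\tfrac12\Ff(\rho_1)-\tfrac12\Ff(\rho_0).
\end{equation}
The normalised restrictions of $\rho_1$ to the balls $\{|y|\le R\}$ converge to $\rho_1$ in $W_2$ as $R\to\infty$, and their free energies converge to $\Ff(\rho_1)$ by dominated convergence. Since $\overline K$ is lower semicontinuous, we may assume that $\rho_1$ has compact support.

Then $\rho_1=(\nabla u)_\sharp\rho_0$ for a convex Lipschitz function $u$. By \eqref{eq:MA},
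\[
  \ell:=\Psi(\nabla u)-\Psi-\log\det\nabla^2u=(\log\rho_1+\Psi)\circ\nabla u-(\log\rho_0+\Psi)
  \qquad\rho_0\text{-almost everywhere.}
\]
Hence $\ell\in L^1(\rho_0)$ and $\int\ell\,d\rho_0=\Ff(\rho_1)-\Ff(\rho_0)$. For $n\ge1$ and $0<\eps_n<1/n$, we truncate $u$ by setting
\begin{align*}
  \varphi_n(x)&:=\tfrac12|x|^2+(1-\eps_n)\big(u(x)+n-\tfrac12|x|^2\big)_+\\
  &\phantom{:}=\tfrac{\eps_n}2|x|^2+(1-\eps_n)\max\big\{u(x)+n,\tfrac12|x|^2\big\}.
\end{align*}
The open sets $A_n:=\{x:u(x)+n>\frac12|x|^2\}$ increase to $\RR^d$, and are bounded because $u$ is Lipschitz. The two formulas show that Lemma~\ref{lem:local} applies to $\varphi_n$, with $A=A_n$. Almost everywhere on $A_n$,
\[
  \nabla\varphi_n=\nabla u+\eps_n(x-\nabla u)
  \qquad\text{and}\qquad
  \det\nabla^2\varphi_n\ge(1-\eps_n)^d\det\nabla^2u .
\]
The set $A_n$ does not depend on $\eps_n$, and $\Psi$ is uniformly continuous on bounded sets. We can therefore choose $\eps_n$ so small that \eqref{eq:local} gives
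\[
  \overline K\big((\nabla\varphi_n)_\sharp\rho_0\big)\le\frac12\int_{A_n}\ell\,d\rho_0+\frac1n .
\]
The right-hand side tends to $\frac12\Ff(\rho_1)-\frac12\Ff(\rho_0)$. Moreover, $|\nabla\varphi_n-\nabla u|\le(\eps_n+\mathbf 1_{A_n^c})\,|x-\nabla u|$, which tends to $0$ in $L^2(\rho_0)$. Thus $(\nabla\varphi_n)_\sharp\rho_0\to\rho_1$ in $W_2$, and \eqref{eq:goal} follows from the lower semicontinuity of $\overline K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorems~\ref{th:lower} and~\ref{th:recovery} give \eqref{eq:main} in the Wasserstein topology, and also in the narrow topology when $\int e^{-\Psi}\,dx<\infty$.

It remains to see that this condition is necessary. Suppose that $\int e^{-\Psi}\,dx=\infty$. Let $\nu_n$ be the normalised restriction of $e^{-\Psi}$ to a ball so large that $\Ff(\nu_n)\le-n^2$, and let $\sigma_n:=(1-\frac1n)\rho_0+\frac1n\nu_n$. Then $\sigma_n\to\rho_0$ narrowly, while $\Ff(\sigma_n)\to-\infty$ by the convexity of $\Ff$. Theorem~\ref{th:recovery} provides $\tau_n\downarrow0$ and $\tilde\sigma_n$ with $W_2(\tilde\sigma_n,\sigma_n)\le1/n$ and $K_{\tau_n}(\tilde\sigma_n)\to-\infty$. Since $\tilde\sigma_n\to\rho_0$ narrowly, the narrow lower bound fails at $\rho_0$.
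\end{proof}

\end{document}
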